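\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\DT}{\mathrm{1DTIME}}
\newcommand{\BPT}{\mathrm{1BPTIME}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Failure of Linear Speed-Up for One-Tape Turing Machines\\
below Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the linear speed-up theorem is false for deterministic one-tape
Turing machines at every easily computable time bound $T$ with
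$T=\Omega(n\log n)$ and $T=o(n^2)$, even though states and tape symbols may be
added at will. For each such bound there is a binary language which, for every
$\eps>0$, can be decided in $(1+\eps)T$ steps, while every machine deciding it
makes more than $(1-\eps)T$ steps on almost all inputs. Hence every constant
factor yields a strictly larger class, and the same is true of bounded-error
probabilistic machines. For deterministic machines, both ends of the range are
optimal.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The running time of Turing machines is customarily measured up to a constant
factor. The usual justification is the \emph{linear speed-up theorem} of
Hartmanis and Stearns~\cite{HS65}: a multitape machine working in superlinear
time $T$ has an equivalent one working in time $\eps T$, for every $\eps>0$. The
faster machine packs many symbols into each cell, and then simulates many steps
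at once.

Here we study this property for the most basic model, the deterministic
\emph{one-tape} machine, whose only tape holds the input and also serves as work
space. On this model, packing an input of length $n$ takes a quadratic number of
steps. The classical proof therefore applies from quadratic time
on~\cite[Chapter~10]{HU69}. At the other extreme, machines working in time
$o(n\log n)$ accept only regular languages~\cite{Tra64,Har68,Kob85}, and
speed-up holds for a trivial reason. These results of the 1960s leave open the
whole range between $n\log n$ and $n^2$; see Table~\ref{tab:map}. To our
knowledge, the question has not been settled for any time bound in this range.

\begin{table}[tb]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{superlinear bound $T$} & \textbf{linear speed-up} & \textbf{reference}\\
\hline
$o(n\log n)$ & holds & \cite{Tra64,Har68,Kob85}\\
\hline
$\Omega(n\log n)$ and $o(n^2)$ & fails, for every factor
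  & Theorem~\ref{thm:main}\\
\hline
$\Omega(n^2)$ & holds & \cite{HS65,HU69}, see Proposition~\ref{prop:outside}\\
\hline
\end{tabular}
\caption{Linear speed-up for deterministic one-tape machines, with no
restriction on the number of states or of tape symbols. In the middle row, $T$
is assumed to be easily computable.}
\label{tab:map}
\end{table}

The standard tool below quadratic time is Hennie's method of crossing
sequences~\cite{Hen65}. It separates time bounds with different orders of
growth~\cite{Hen65,Kob85}. However, it measures the information that must cross
a boundary, so the lower bound it gives for a machine with state set $Q$ is
divided by $\log|Q|$. For the usual examples this loss is real: palindromes are
recognized twice as fast by a machine carrying twice as many symbols on each
trip. Making each trip depend on the previous one does not suffice either. As in
Shepherdson's simulation of two-way automata~\cite{She59}, the head can carry a
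table of the possible reactions of one side of the tape to its next few visits.
Indeed, the number of head reversals can always be divided by any
constant~\cite{Fis68}.

Linear speed-up is known to fail in other settings. Jones~\cite{Jon93} obtained
a constant-factor time hierarchy for a programming language with an efficient
self-interpreter. H\"uhne~\cite{Huh93} ruled out speed-up for machines with tree
storage, and Regan~\cite{Reg94} gave a conditional hierarchy for a block-move
model. The closest result to ours is due to Ben-Amram, Christensen, and
Simonsen~\cite{BCS12}. They proved that, when the tape alphabet and the number
of tapes are both fixed, a certain linear-time Turing machine computation cannot
be accelerated. In the opposite direction, Geffert~\cite{Gef93} showed that
nondeterministic one-tape machines working in time at least $n^2$ can be
accelerated even over a binary alphabet. In our setting the time is superlinear,
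and the faster machine is subject to no restriction at all.

Our approach is to spread the running time evenly over many scales. The input is
read as a family of tables, placed on a Cantor-like set with $m$ levels, where
$m$ grows slowly with $n$. Membership is determined by a chain of dependent
table lookups. The natural algorithm spends a fraction $1/m$ of its time at each
level, carrying single bits across the gaps of that level. A machine can save
trips at some level only by looking up entries before it knows whether they will
be needed. Each level at which it does so halves the probability that a lookup
is useful. On the other hand, a fixed machine can afford only $m^{O(1)}$ lookups
for each useful one. Thus it can save time on only $O(\log m)$ of the $m$
levels.

The proof relies on several known techniques. The chain of lookups is a form of
pointer chasing~\cite{PS84,NW93}. In order to say when an arbitrary machine has
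looked up an entry, we use the dense sources and the density restoration of
query-to-communication lifting~\cite{GLMWZ16,GPW20,CFKMP21}; these were applied
to two-party pointer chasing in~\cite{MYZ25}. To reach all bounds $o(n^2)$, we
need error terms which do not grow with the length of the chain. They come from
the weight lemma of Braverman, Rao, Raz, and Yehudayoff~\cite{BRRY14}, used as
in the Fourier analysis of Reingold, Steinke, and Vadhan~\cite{RSV13}. We prove
the variants that we need.

\paragraph{Our results.}
For every easily computable $T$ with $T=\Omega(n\log n)$ and $T=o(n^2)$, we
define a binary language $L_T$ which is decidable in time $(1+\eps)T$ for every
$\eps>0$ (Theorem~\ref{thm:upper}). We then prove that a machine erring on a
fraction $\delta$ of the inputs can halt within $(1-\eps)T$ steps on at most a
fraction $2\delta+o(1)$ of them (Theorem~\ref{thm:lower}). Consequently, time
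$c'T$ is strictly more powerful than time $cT$ whenever $c<c'$
(Theorem~\ref{thm:main}). For instance, some language is decidable in
$1.01\,n^{3/2}$ steps but not in $n^{3/2}$ steps. The hierarchy extends to
bounded-error probabilistic machines (Corollary~\ref{cor:prob}).

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the model and recalls the cases in which speed-up
holds. Section~\ref{sec:upper} defines $L_T$ and gives a machine for it.
Section~\ref{sec:lower} shows that this machine cannot be accelerated, and
derives the hierarchy. Section~\ref{sec:conclusion} lists some remaining
questions.

\section{Preliminaries}
\label{sec:prelim}

We write $[r]=\{0,\dots,r-1\}$. Logarithms are in base $2$, and $\oplus$ denotes
bitwise addition modulo $2$. For a set $S$ of positions of a bit string $z$, we
let $\chi_S(z)=\prod_{i\in S}(-1)^{z_i}$. For a real vector $y$, we denote by
$\norm{y}$ the sum of the absolute values of its coordinates. A quantity is
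\emph{polylogarithmic} if it is bounded by a polynomial in $\log n$, where $n$
is the input length.

\begin{definition}
A \emph{one-tape machine} is a deterministic Turing machine with one tape and
one head, and with an arbitrary finite state set and tape alphabet. Initially,
the input occupies the cells $0,\dots,n-1$, the other cells are blank, and the
head scans cell $0$. In one step the head moves by at most one cell. The class
$\DT(f)$ consists of the languages decided by a one-tape machine which, for all
sufficiently large $n$, makes at most $f(n)$ steps on every input of length $n$.
\end{definition}

There is no hidden constant in this definition. It does not matter for our
results whether the tape is infinite in one direction or in both. The class
$\BPT(f)$ is defined in the same way for machines that toss a fair coin at each
step, obey the time bound on every computation, and err with probability at most
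$1/3$ on every input.

\paragraph{Time bounds.}
We consider the following bounds.

\begin{definition}
A function $T\colon\mathbb N\to\mathbb N$ is \emph{admissible} if
$T(n)\ge a\,n\log n$ for some $a>0$ and all large $n$, if $T(n)=o(n^2)$, and if
$T(n)$ can be computed from $n$, both written in binary, in polylogarithmic
time.
\end{definition}

The last condition is satisfied by all functions
$\lceil a\,n^{\gamma}\lceil\log n\rceil^{\gamma'}\rceil$ with rational
parameters. Outside the admissible orders of growth, speed-up holds by classical
arguments.

\begin{proposition}
\label{prop:outside}
Suppose that $T(n)\ge a\,n^2$ for some $a>0$ and all large $n$, or that
$T=\omega(n)$ and $T=o(n\log n)$. Then $\DT(T)\subseteq\DT(\eps T)$ for every
$\eps>0$.
\end{proposition}
\begin{proof}
In the first case, a machine carrying $c$ symbols on each trip packs the input
into $\lceil n/c\rceil$ cells of a new track in $O(n^2/c+n)$ steps. The
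simulation of~\cite{HS65} then takes $O(T/c+1)$ steps. The implied constants do
not depend on $c$, so it suffices to take $c$ large. In the second case the
language is regular~\cite{Tra64,Har68,Kob85}, hence decidable in $n+1$ steps.
\end{proof}

\paragraph{Inner products.}
We shall use Lindsey's lemma in the following form; see~\cite{CG88}.

\begin{lemma}
\label{lem:lindsey}
Let $X$ and $Y$ be independent random variables over $\bits^k$, neither of which
takes any value with probability greater than $p$. Then
$|\E(-1)^{\langle X,Y\rangle}|\le 2^{k/2}p$.
\end{lemma}
\begin{proof}
The two probability vectors have Euclidean norm at most $\sqrt p$, and the
matrix $((-1)^{\langle x,y\rangle})_{x,y}$ is $2^{k/2}$ times an orthogonal
matrix.
\end{proof}

\section{Deciding a language $L_T$ in time $(1+\eps)T$}
\label{sec:upper}

In this section and the next, $T$ is a fixed admissible bound, and we write $T$
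for $T(n)$. All statements concern sufficiently large $n$; the language $L_T$
contains no shorter words. We first describe how an input is divided into
tables, then the chain of lookups which defines $L_T$, and finally the machine.

\subsection{Layout of the input}

Let $m=m(n)$ be the largest integer such that, with $r=m^2$ and $N=r^m$,
\begin{equation}
\label{eq:m}
2^{4N}\le\min\{\log n,\ n^2/T\}.
\end{equation}
Since $T=o(n^2)$, the number $m$ tends to infinity. We further set
\[
h=m+r+1,\qquad \beta=20N,\qquad
w=\Bigl\lfloor\frac nN\Bigr\rfloor,\qquad
d=\Bigl\lfloor\frac w{h\beta}\Bigr\rfloor,\qquad
P=\Bigl\lfloor\frac T{mrn}\Bigr\rfloor .
\]
As $mr\le N\le\log\log n$ and $T=\Omega(n\log n)$, the numbers $w$, $d$, and $P$
tend to infinity as well. Therefore
\begin{equation}
\label{eq:T}
(1-o(1))\,T\le Pmr\,wN\le Pmr\,n\le T .
\end{equation}

A \emph{node} is a binary word of length at most $m$, and a \emph{leaf} is one
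of length $m$. Let $w_j=wr^{m-j}$. To each node $v$ of length $j$ we assign an
interval $I_v$ of $w_j$ cells. The root receives the first $w_0=wN$ cells of the
input. If $v$ has length $j-1$, then $I_{v0}$ and $I_{v1}$ consist of the first
and of the last $w_j$ cells of $I_v$, respectively. The $(r-2)w_j$ cells between
them form the \emph{gap} of $v$. The gaps of distinct nodes are disjoint.

The interval of each leaf $\ell$ begins with five fields of $d$ cells. The
first, third, and fifth fields are called \emph{pads}. The second and fourth
fields begin with the \emph{tables} $X_\ell$ and $Y_\ell$, respectively. A table
consists of $P$ \emph{pages}, numbered from $1$ to $P$. A page has one
\emph{record} for each \emph{address} $\alpha\in\bits^{2N}$, and a record
consists of $h$ \emph{words} of $\beta$ input bits. The tables fit into their
fields: by~\eqref{eq:m} we have $P\le n2^{-4N}$, whence
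\[
P\,2^{2N}h\beta\le n\,h\beta\,2^{-2N}\le \frac{n}{2Nh\beta}\le d .
\]
The input bits outside the tables are irrelevant to membership.

An \emph{entry} is a triple $(\ell,e,\alpha)$ formed by a leaf, a page number,
and an address. It owns two records, one in $X_\ell$ and one in $Y_\ell$. Its
\emph{value} is the string of $h$ bits whose $i$-th bit is the inner product,
modulo $2$, of the $i$-th words of these records. We divide the value into $m$
\emph{message bits}, numbered from $1$ to $m$, followed by $r$ \emph{key bits}
and one \emph{output bit}.

\subsection{The chain of lookups}

The chain consists of $P$ \emph{epochs}, and epoch $e$ uses only the entries
with page number $e$. An epoch consists of $N$ \emph{ticks}. These are the words
of $[r]^m$, taken in lexicographic order.

For $1\le j\le m$, a \emph{block of level $j$} is a word $B\in[r]^j$. We
identify it with the set of the $r^{m-j}$ consecutive ticks having $B$ as a
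prefix, and denote their number by $\#B$. Let $\pi(B)$ be the node obtained by
reducing each digit of $B$ modulo $2$. The parent of $\pi(B)$ is the \emph{link}
of $B$. Thus each tick $t$ takes place at a leaf $\pi(t)$. For $C\in[r]^{j-1}$,
the blocks $C0,C1,\dots$ alternate between the two children of their common link
$\pi(C)$.

Every block produces one bit, its \emph{message}, which is made known to all
leaves below its link. Accordingly, we say that a tick $t$ \emph{hears} a block
$B$ if the last tick of $B$ is strictly before $t$ and the link of $B$ is a
prefix of $\pi(t)$. We order the blocks by their last ticks, breaking ties by
decreasing level.

\begin{definition}
\label{def:chain}
Let values be given for all entries. Set $k_0=k_1=0^r$. For $e=1,\dots,P$,
define the following objects, by induction on the ticks.
\begin{itemize}
\item The entry \emph{selected} at tick $t$ is $\sigma(e,t)=(\pi(t),e,\alpha)$.
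  Here $\alpha$ consists of the \emph{key} $k_e$, the number of $t$ written with
  $\lceil\log N\rceil$ bits, and the messages $\mu(e,B)$ of the blocks heard by
  $t$, in order, padded with zeros to length $2N$.
\item For a block $B$ of level $j$, the message $\mu(e,B)$ is the sum modulo $2$
  of the $j$-th message bits of the entries $\sigma(e,t)$ with $t\in B$.
\item The next key is
  $k_{e+1}=k_{e-1}\oplus\bigoplus_t(\text{key bits of }\sigma(e,t))$.
\end{itemize}
The \emph{result} is the sum modulo $2$ of the output bits of all $PN$ selected
entries. A word $x\in\bits^n$ belongs to $L_T$ if the values read from $x$ give
the result $1$.
\end{definition}

There are at most $Nr/(r-1)$ blocks, so $2N$ bits are enough for an address.
Distinct pairs $(e,t)$ select distinct entries.

The \emph{summary} before epoch $e$ is the triple formed by $k_{e-1}$, $k_e$,
and the sum of the output bits selected so far. For fixed values of the entries
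of epoch $e$, the summary is updated by a map of the form
\begin{equation}
\label{eq:feistel}
(k,k',c)\longmapsto\bigl(k',\ k\oplus f(k'),\ c\oplus g(k')\bigr).
\end{equation}
This is a Feistel round. In particular, it permutes the $2^{2r+1}$ summaries,
and it also permutes the pairs of keys.

\subsection{The machine}

The parameters are unbounded, so they cannot be kept in the finite control. We
keep them on the tape, next to the tables, and let the head carry one bit at a
time.

\paragraph{Preparation.}
Fix a constant $c$. The machine first computes $n$ by dragging a counter in base
$2^c$ along the input, on a separate track; see~\cite{Pig09}. It computes the
other parameters from $n$ in polylogarithmic time. It then traverses the input
again, dragging $n$, the index of the next table, and the distance to that
table, all in base $2^c$. On reaching a table, it computes the next distance and
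sets up a \emph{desk}. This is a work area of polylogarithmic length on a
separate track, placed at the current page, which initially holds $n$ and the
name of the table. The two traversals take $O(n\log n/c+n)$ steps, with an
absolute implied constant. The remaining work takes polylogarithmic time.

A desk will also store the epoch number, the last two keys, and the messages and
values it has obtained in the current epoch. At the end of an epoch it is
shifted to the next page. By~\eqref{eq:m} a page has length at most $\log n$,
whereas $d=n^{1-o(1)}$. Hence desks never overlap, and each remains in the
interval of its leaf.

\paragraph{One epoch.}
The head travels from desk to desk as follows.
\begin{enumerate}
\item At a tick $t$ with $\ell=\pi(t)$, both desks of $\ell$ know the address of
  $\sigma(e,t)$. The head carries the record from $X_\ell$, bit by bit, to the
  desk of $Y_\ell$, which computes the value. The distance travelled is
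  $O(h\beta d)=O(w)$, which amounts to $O(n)$ for the whole epoch.
\item When a block $B$ of level $j$ with link $v$ ends, the head is in
  $I_{\pi(B)}$. It sweeps over the desks of this interval to compute $\mu(e,B)$,
  and sweeps again to deliver it. It then crosses the gap of $v$ and delivers
  the message to the desks on the other side. If the last digit of $B$ is less
  than $r-1$, the next tick takes place on that side, and the head goes to its
  leaf. Otherwise the enclosing block (or the epoch, if $j=1$) ends too, and the
  head is in $I_v$ as required. The distance travelled is at most
  $w_{j-1}+O(w_j)=(r+O(1))w_j$. There are $r^j$ blocks of level $j$ and
  $r^jw_j\le n$, so each level contributes at most $(r+O(1))n$.
\item After the last block, $O(r)$ sweeps over all desks compute and deliver the
  next key, and add the output bits to a parity kept in the finite control. The
  head returns to the first desk, having travelled $O(rn)$ cells.
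\end{enumerate}
After epoch $P$, the machine accepts if the parity is $1$ and rejects otherwise.

The sequence of desks met during an epoch, including those that are merely
passed, depends only on $m$. Its length is $O(N(2^m+h\beta))=O(\log n)$. Each
desk counts its meetings with the head during the epoch. From this count it
determines, in polylogarithmic time, the meaning of the incoming bit, the bit to
hand out, and the direction in which the head must leave. So the work done at
the desks takes polylogarithmic time per epoch, and an epoch takes at most
\[
m(r+O(1))n+O(rn)=(1+O(1/m))\,mrn
\]
steps. By~\eqref{eq:T}, all epochs together take at most $(1+o(1))T$ steps.
Since $T=\Omega(n\log n)$, the preparation takes at most $\eps T/2$ steps when
$c$ is large enough. We have proved the following.

\begin{theorem}
\label{thm:upper}
For every admissible $T$ and every $\eps>0$, the language $L_T$ belongs to
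$\DT((1+\eps)T)$.
\end{theorem}

\section{Ruling out faster machines}
\label{sec:lower}

We now fix an arbitrary one-tape machine $M$ with state set $Q$, and run it on a
uniformly random input $x\in\bits^n$. We assume neither that $M$ halts nor that
it is correct. From here on, implied constants may depend on $|Q|$.

In Section~\ref{sec:observer} we attach to the computation a small set of
\emph{revealed} entries, each revealed while the head is at its leaf.
Section~\ref{sec:hidden} shows that the values of the other entries behave like
independent random bits. Section~\ref{sec:ahead} deduces that few selected
entries are revealed far ahead of their turn, and Section~\ref{sec:trips} turns
this into a bound on the distance travelled by the head. The main results are
stated in Section~\ref{sec:final}.

\subsection{Observing a computation}
\label{sec:observer}

In each pad, consider the right boundaries of its $d$ cells. Choose among them a
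\emph{cut}, minimizing the expected number of crossings during the first $T$
steps of $M$. A step crosses at most one boundary, so the expected total number
of crossings of cuts during these steps is at most $T/d$.

The cuts divide the tape into \emph{segments}. Each table lies in a segment that
meets no other table and is contained in the interval of its leaf. A
\emph{visit} is a maximal period which the head spends in one segment. Its
\emph{outcome} is the side and the state in which the head leaves, or else the
fact that $M$ accepts, rejects, or stays in the segment forever. There are at
most $2|Q|+3$ outcomes. As usual with crossing sequences, the following holds.
\begin{quote}
$(\ast)$\quad The outcomes of the earlier visits determine the segment of the
next visit. Together with the input bits of that segment, they determine its
outcome.
\end{quote}
Let $V=\lfloor mT/d\rfloor+1$. By Markov's inequality,
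\begin{equation}
\label{eq:visits}
\Pr[\text{$M$ halts within $T$ steps, but makes more than $V$ visits}]\le 1/m .
\end{equation}

We describe an \emph{observer}, who learns about $x$ by asking questions. Given
the earlier answers, each question concerns the input bits of a single segment.
Hence the set $R$ of inputs consistent with the answers is always a product over
the segments. Conditionally on the answers, $x$ is uniform on $R$, and the
contents of the segments are independent.

To \emph{reveal} an entry is to ask for the contents of its two records. An
entry which has not been revealed is \emph{hidden}, and so are its words and the
bits of its value. A table is \emph{dense} if, for every nonempty set $S$ of its
hidden words and every string $a$,
\begin{equation}
\label{eq:dense}
\Pr[x_S=a\mid x\in R]\le 2^{-3\beta|S|/4},
\end{equation}
where $x_S$ denotes the contents of these words. Initially all tables are dense.

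The observer works in \emph{phases} $i=1,\dots,V$, stopping earlier if there is
no further visit. Phase $i$ is as follows.
\begin{enumerate}
\item Ask for the outcome of the $i$-th visit.
\item While some table is not dense, take the first pair $(S,a)$, in some fixed
  order, which violates~\eqref{eq:dense} for a table, and ask whether $x_S=a$.
  If so, reveal all entries owning a word of $S$.
\end{enumerate}
The loop terminates, because a negative answer shrinks $R$ and a positive one
reveals a new entry. The sequence of answers up to the end of a phase is called
a \emph{history}. After any history, all tables are dense.

A table can cease to be dense only through a question on its own segment.
Moreover, an iteration of the loop asks only about the two tables of one leaf.
This gives the following locality property.
\begin{quote}
$(\ast\ast)$\quad If an entry of leaf $\ell$ is revealed in phase $i$, then the
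$i$-th visit takes place in $I_\ell$.
\end{quote}

\begin{lemma}
\label{lem:few}
The total number $q$ of revealed entries satisfies $\E q=O(m^6PN)$.
\end{lemma}
\begin{proof}
When $s$ entries have been revealed, let $\Delta=n-2h\beta s-\log|R|$. Initially
$\Delta=0$. We always have $\Delta\ge0$, because the revealed records are
constant on $R$. A question increases $-\log|R|$, in expectation, by the entropy
of its answer. In particular, the first question of a phase increases $\Delta$
by at most $\kappa=\log(2|Q|+3)$ in expectation.

Consider an iteration of the loop, and let $p>2^{-3\beta|S|/4}$ be the
probability of a positive answer. The entropy of the answer is at most
$p\log(1/p)+2p\le p(3\beta|S|/4+2)$. After a positive answer, some number
$k\le|S|$ of entries is revealed. Since $x_S$ is already known, their records
have entropy at most $2h\beta k-\beta|S|$, so revealing them decreases $\Delta$
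by at least $\beta|S|$ in expectation. Altogether, the expected change of
$\Delta$ in the iteration is at most
\[
p\,(2-\beta|S|/4)\le -p\beta|S|/8,
\]
while the expected increase of $s$ is at most $p|S|$. Hence the loop does not
increase the expectation of $\Delta+\beta s/8$. The process is finite, so
$\E q\le 8\kappa V/\beta$. Finally, $d\ge w/(2h\beta)$ and~\eqref{eq:T} give
$V=O(m^2rh\beta PN)$, and $rh=O(m^4)$.
\end{proof}

\subsection{Hidden values are almost random}
\label{sec:hidden}

The number of hidden bits may be far larger than $2^\beta$, so density does not
make them jointly close to uniform. We only need, however, that they look
uniform to tests which follow the chain of lookups. By~\eqref{eq:feistel}, such
tests are permutation branching programs of small width. The next lemma adapts
the arguments of~\cite{BRRY14,RSV13} to programs which read many bits at a time
and may reject on the way. Its bound does not depend on the length $P$.

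\begin{lemma}
\label{lem:fool}
Let $z=(z_1,\dots,z_P)$, where each $z_e$ is a string of at most $b$ bits. For
each $e$ and each value of $z_e$, let $A_e(z_e)$ be a $W\times W$ matrix over
$\bits$ with at most one $1$ in every row and in every column. Let
$F(z)=uA_1(z_1)\cdots A_P(z_P)\mathbf 1$, where $u$ is a standard basis row
vector and $\mathbf 1$ is the all-one column. Suppose that a distribution
$\mathcal D$ satisfies $|\E_{\mathcal D}\chi_S|\le\lambda^{|S|}$ for all sets
$S$ of positions, and that $8Wb\lambda\le1$. Then, denoting by $\mathcal U$ the
uniform distribution,
\[
|\E_{\mathcal D}F-\E_{\mathcal U}F|\le 8Wb\lambda .
\]
\end{lemma}
\begin{proof}
For a set $S$ of positions of $z_e$, let
$\widehat A_e(S)=\E_{\mathcal U}[A_e\chi_S]$, and let
$\bar A_e=\widehat A_e(\emptyset)$. Put $\theta=4Wb\lambda\le1/2$. We claim that
for every row vector $y_0$ and every $i$,
\begin{equation}
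\label{eq:weight}
\sum_{e\ge i}\ \sum_{S\ne\emptyset}\lambda^{|S|}\,
\norm{y_0\bar A_i\cdots\bar A_{e-1}\widehat A_e(S)}\le\theta\,\norm{y_0}.
\end{equation}
By the triangle inequality, we may assume that $y_0$ is a standard basis vector.

For a nonnegative vector $y$, let $\Phi(y)$ be the maximum of
$\langle\rho,y\rangle$ over all rearrangements $\rho$ of $(1,\dots,W)$. Fix $e$,
let $y=y_0\bar A_i\cdots\bar A_{e-1}$, and let $\rho$ attain $\Phi(y\bar A_e)$.
Let $y^*$ be the rearrangement of $y$ which is sorted in the same order as
$\rho$, so that $\langle\rho,y^*\rangle=\Phi(y)$.

Any rearrangement $y'$ of $y$ can be turned into $y^*$ by repeatedly exchanging
two wrongly ordered coordinates whose weights in $\rho$ are consecutive. If the
two coordinates differ by $g$, the exchange increases the product with $\rho$ by
$g$ and moves the vector by $2g$. Hence
$\norm{y^*-y'}\le2\langle\rho,y^*-y'\rangle$. The vector $yA_e(z_e)$ is obtained
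from some rearrangement $y'$ by replacing some coordinates with $0$. As all
weights are at least $1$, we have
$\norm{y'-yA_e(z_e)}\le\langle\rho,y'-yA_e(z_e)\rangle$. Adding the two
inequalities and averaging over $z_e$, we obtain
\[
\E_{\mathcal U}\norm{y^*-yA_e}\le 2\bigl(\Phi(y)-\Phi(y\bar A_e)\bigr).
\]
For $S\ne\emptyset$ we have
$y\widehat A_e(S)=\E_{\mathcal U}[(yA_e-y^*)\chi_S]$, so the right-hand side
also bounds $\norm{y\widehat A_e(S)}$. Summed over $e$, it telescopes to at most
$2\Phi(y_0)=2W$. Since
$\sum_{S\ne\emptyset}\lambda^{|S|}\le(1+\lambda)^b-1\le2b\lambda$,
inequality~\eqref{eq:weight} follows.

Expanding each $A_e$ as $\sum_S\widehat A_e(S)\chi_S$ gives
\[
|\E_{\mathcal D}F-\E_{\mathcal U}F|\le
\sum\lambda^{|S_1|+\dots+|S_P|}\,
\norm{u\widehat A_1(S_1)\cdots\widehat A_P(S_P)},
\]
where the sum ranges over the tuples $(S_1,\dots,S_P)$ with some nonempty
member. Multiplying a row vector by $\bar A_e$ does not increase its norm. So,
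by $k$ applications of~\eqref{eq:weight}, starting from the last nonempty
member, the tuples with exactly $k$ nonempty members contribute at most
$\theta^k$. The total is at most $2\theta$.
\end{proof}

Fix a history. In the \emph{real} distribution of the values, $x$ is uniform on
$R$. In the \emph{ideal} distribution, the revealed entries keep their values,
and all hidden value bits are independent and uniform. Definition~\ref{def:chain}
makes sense under both. An event is \emph{simple} if it is a conjunction of
conditions, each involving only the summary before some epoch and the values of
the entries of that epoch. The conditions may depend on the fixed history.

\begin{lemma}
\label{lem:ideal}
After any history, the real and ideal probabilities of a simple event differ by
at most $2^{-N}$.
\end{lemma}
\begin{proof}
Let $S$ be a nonempty set of hidden value bits. Their sum is the inner product
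of two strings of $\beta|S|$ bits, one taken from the tables $X_\ell$ and the
other from the tables $Y_\ell$. The tables are dense and independent, so these
strings are independent and take no value with probability above
$2^{-3\beta|S|/4}$. By Lemma~\ref{lem:lindsey}, the real distribution satisfies
$|\E\chi_S|\le\lambda^{|S|}$ with $\lambda=2^{-\beta/4}=2^{-5N}$.

Let $z_e$ consist of the hidden value bits of epoch $e$. There are at most
$2^m2^{2N}h\le2^{3N}$ of them. Let $A_e(z_e)$ be the matrix of the
permutation~\eqref{eq:feistel}, in which we replace with zeros the rows of the
summaries that violate a condition on epoch $e$. If $u$ is the basis vector of
the initial summary, then $F$ is the indicator of the event.
Lemma~\ref{lem:fool} bounds the difference by
$8\cdot2^{2r+1}\cdot2^{3N}\cdot2^{-5N}\le2^{-N}$.
\end{proof}

The chain can be followed with the revealed values alone until it selects a
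hidden entry. Hence the history determines whether some selected entry is hidden
and, if so, which is the first one. We use this observation now and in the next
subsection.

\begin{lemma}
\label{lem:result}
After a history in which some selected entry is hidden, each of the two results
has real probability at least $1/2-2^{-N}$.
\end{lemma}
\begin{proof}
Flipping the output bit of the first hidden selected entry changes the result
and no selection. So each result has ideal probability $1/2$. The result is
determined by the summary before epoch $P$ and the values of that epoch, so
Lemma~\ref{lem:ideal} applies.
\end{proof}

\subsection{Lookups made ahead of their turn}
\label{sec:ahead}

Let $\tau(e,t)$ be the phase in which $\sigma(e,t)$ is revealed, or $\infty$ if
it is never revealed. For a block $B$, let
$\tau(e,B)=\max_{t\in B}\tau(e,t)$. Put $D=\lceil7\log m\rceil$.

\begin{definition}
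A pair $(e,t)$ with $\tau(e,t)<\infty$ is
\begin{itemize}
\item \emph{early}, if $\tau(e',t')>\tau(e,t)$ for some $e'<e$ and some tick
  $t'$;
\item \emph{ahead of} a block $B$, if $t$ hears $B$ and $\tau(e,B)>\tau(e,t)$;
\item \emph{bad}, if it is early or it is ahead of at least $D$ blocks.
\end{itemize}
\end{definition}

Informally, the entry of a bad pair was revealed when many bits of its address
were still unknown. This can happen only by luck.

\begin{lemma}
\label{lem:luck}
Fix a history, and an entry $\xi$ of epoch $e$ revealed in its last phase. If
$e>1$, suppose that at most $m^7N$ entries of epoch $e-1$ have been revealed.
Then the real probability that $\xi=\sigma(e,t)$ for a bad pair $(e,t)$ is at
most $5m^{-7}$.
\end{lemma}
\begin{proof}
The address of $\xi$ specifies a key $k$, a tick $t$, and a message for each
block heard by $t$; if it is not of this form, then $\xi$ is never selected. Let
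$K$ be the set of keys occurring in the addresses of the revealed entries of
epoch $e-1$, so that $|K|\le m^7N$. Call a block of epoch $e$, or a whole epoch,
\emph{open} if one of the entries selected in it is hidden.

If $\xi=\sigma(e,t)$ and $(e,t)$ is bad, then one of the following events
occurs.
\begin{itemize}
\item[(A)] $\xi=\sigma(e,t)$, and at least $D$ blocks heard by $t$ are open.
\item[(B)] $k_e=k$, and epoch $e-1$ is open.
\item[(C)] $k_e=k$ and $k_{e-1}\in K$, and some epoch before $e$ is open.
\end{itemize}
Indeed, if $(e,t)$ is early and epoch $e-1$ is not open, then the entries
selected in that epoch are revealed, whence $k_{e-1}\in K$. For $e=1$, the
events (B) and (C) are empty. All three events are simple. For (C), this is
because its last condition is determined by the history. We now bound their
ideal probabilities.

For (A), fix the values of the earlier epochs, and expose the messages of epoch
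$e$ in the order of the blocks. The messages preceding a block $B$ determine the
entries selected in $B$, and thus whether $B$ is open. Suppose that it is, and
let $j$ be its level. The $j$-th message bit of a hidden entry selected in $B$
is a summand of $\mu(e,B)$ and of no other message. Flipping it changes
$\mu(e,B)$ and preserves all preceding messages. So $\mu(e,B)$ is uniform given
those messages. Event (A) requires the first $D$ open blocks heard by $t$ to
have the messages specified by $\xi$. Its probability is therefore at most
$2^{-D}$.

For (B), fix all values except the key bits of epoch $e-1$. This determines
$k_{e-2}$ and the entries selected in epoch $e-1$. If one of them is hidden,
then $k_e$ is uniform. So the probability is at most $2^{-r}$.

For (C), suppose that some epoch before $e$ is open, and let $e'$ be the first
one. By the argument just given, $k_{e'+1}$ is uniform, so no value of the pair
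$(k_{e'},k_{e'+1})$ has probability above $2^{-r}$. By~\eqref{eq:feistel},
$(k_{e-1},k_e)$ is the image of this pair under a permutation. That permutation
depends only on the epochs strictly between $e'$ and $e$, so it is independent
of the pair. Hence no value of $(k_{e-1},k_e)$ has probability above $2^{-r}$
either, and the probability of (C) is at most $|K|2^{-r}$.

By Lemma~\ref{lem:ideal}, the real probability of the union is at most
\[
2^{-D}+(1+m^7N)2^{-r}+3\cdot2^{-N}\le5m^{-7},
\]
since $r=m^2$ and $\log N=2m\log m$.
\end{proof}

\begin{lemma}
\label{lem:bad}
The number $\nu$ of bad pairs satisfies $\E\nu=O(PN/m)$.
\end{lemma}
\begin{proof}
At most $q/(m^7N)$ epochs ever have more than $m^7N$ revealed entries. The
epochs immediately following them contain at most $q/m^7$ pairs. For every other
bad pair, the hypothesis of Lemma~\ref{lem:luck} holds at the end of the phase
in which its entry is revealed. Summing the bound of that lemma over all phases
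and all entries revealed in them, we see that the expected number of such pairs
is at most $5m^{-7}\E q$. Thus $\E\nu\le6m^{-7}\E q$, and
Lemma~\ref{lem:few} concludes the proof.
\end{proof}

\subsection{Counting the trips of the head}
\label{sec:trips}

The next lemma concerns a single input. It shows that, when few pairs are bad,
the head travels across the gaps almost as much as in the machine of
Section~\ref{sec:upper}.

\begin{lemma}
\label{lem:trips}
On an input for which all selected entries are revealed, $M$ makes at least
\[
Pm(r-2)\,wN\Bigl(1-\frac1r-\frac{2D}m-\frac{2\nu}{PN}\Bigr)
\]
steps.
\end{lemma}
\begin{proof}
Let $B$ be a block of level $j$. Call $(e,B)$ \emph{timely} if there is a tick
$t\in B$ such that $(e,t)$ is not bad and is ahead of no block of level $j$.
Every tick lies in one block of each level. A pair $(e,t)$ which is not bad is
ahead of fewer than $D$ blocks, so fewer than $D$ of the blocks containing $t$
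are untimely in epoch $e$. Therefore
\begin{equation}
\label{eq:untimely}
\sum_{(e,B)\text{ untimely}}\#B\ \le\ DPN+m\nu .
\end{equation}

Fix a node $v$ of length $j-1$. List the pairs $(e,B)$ with link $v$ in the
order in which they occur in the chain. If $(e,B)$ is timely and $(e',B')$
precedes it in this list, then
\begin{equation}
\label{eq:monotone}
\tau(e',B')\le\tau(e,B).
\end{equation}
To see this, let $t\in B$ witness timeliness. If $e'<e$, then
$\tau(e',B')\le\tau(e,t)$ because $(e,t)$ is not early. If $e'=e$, then $t$
hears $B'$, and the same inequality holds because $(e,t)$ is not ahead of $B'$.
In both cases $\tau(e,t)\le\tau(e,B)$.

A \emph{couple} of level $j$ consists of two pairs $(e,Ci)$ and $(e,C(i+1))$,
where $C\in[r]^{j-1}$ and $0\le i<r-1$. They are consecutive in the list of
$v=\pi(C)$. Suppose that both are timely. By $(\ast\ast)$, one of the visits
numbered $\tau(e,Ci)$ and $\tau(e,C(i+1))$ takes place in $I_{v0}$, and the
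other in $I_{v1}$. Between these visits, the head spends at least $(r-2)w_j$
steps in the gap of $v$. By~\eqref{eq:monotone}, the periods obtained from
distinct couples with the same link do not overlap. Couples with distinct links
use disjoint gaps. Hence no step is counted twice.

There are $Pr^{j-1}(r-1)$ couples of level $j$, and each untimely pair belongs
to at most two of them. If $u_j$ is the number of untimely pairs of level $j$,
the number of steps is thus at least
\[
\sum_{j=1}^m(r-2)\,wr^{m-j}\bigl(Pr^{j-1}(r-1)-2u_j\bigr)
=(r-2)\,w\Bigl(mPN\Bigl(1-\frac1r\Bigr)-2\sum_{j=1}^mu_jr^{m-j}\Bigr).
\]
The last sum is the left-hand side of~\eqref{eq:untimely}, and the bound
follows.
\end{proof}

\subsection{The lower bound and the hierarchy}
\label{sec:final}

We can now combine the preceding lemmas.

\begin{theorem}
\label{thm:lower}
Let $T$ be admissible, let $\eps>0$, and let $M$ be a one-tape machine. Let
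$\delta(n)$ be the fraction of the inputs of length $n$ on which $M$ halts with
the wrong answer for $L_T$. Then $M$ halts within $(1-\eps)T(n)$ steps on at
most a fraction $2\delta(n)+o(1)$ of the inputs of length $n$. The $o(1)$ term
depends only on $T$, $\eps$, and the number of states of $M$.
\end{theorem}
\begin{proof}
Let $G$ be the event that $M$ halts within $(1-\eps)T$ steps. Let $H$ be the
event that $M$ halts within $V$ visits, and $Z$ the event that the observer
reveals all selected entries. We have
\[
\Pr[G]\le\Pr[G\setminus H]+\Pr[H\setminus Z]+\Pr[G\cap Z].
\]
The first term is at most $1/m$, by~\eqref{eq:visits}.

The event $H\setminus Z$ is determined by the final history, and on this event
the history also determines the answer of $M$. By Lemma~\ref{lem:result}, that
answer is wrong with conditional probability at least $1/2-2^{-N}$. Hence the
second term is at most $2\delta(n)+2^{1-N}$.

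If $Z$ occurs and $\nu\le PN/\sqrt m$, then Lemma~\ref{lem:trips}
and~\eqref{eq:T} show that $M$ makes at least $(1-o(1))T$ steps, which excludes
$G$. By Lemma~\ref{lem:bad} and Markov's inequality, the third term is therefore
$O(1/\sqrt m)$. Since $m$ tends to infinity, the theorem follows.
\end{proof}

In particular, a machine which decides $L_T$ makes more than $(1-\eps)T(n)$
steps on all but a vanishing fraction of the inputs of length $n$. This gives
our main result.

\begin{theorem}
\label{thm:main}
For every admissible $T$ and all real numbers $0<c<c'$,
\[
\DT(cT)\subsetneq\DT(c'T).
\]
Thus the linear speed-up theorem fails for one-tape machines at every admissible
time bound.
\end{theorem}
\begin{proof}
Choose a rational number $a$ with $c<a<c'$. The bound $T'=\lceil aT\rceil$ is
admissible. For small enough $\eps>0$ and all large $n$, we have
$cT\le(1-\eps)T'$ and $(1+\eps)T'\le c'T$. So $L_{T'}$ belongs to $\DT(c'T)$ by
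Theorem~\ref{thm:upper}, and not to $\DT(cT)$ by Theorem~\ref{thm:lower}.
\end{proof}

Randomization does not make up for the missing factor.

\begin{corollary}
\label{cor:prob}
For every admissible $T$ and all $0<c<c'$, we have
$\DT(c'T)\not\subseteq\BPT(cT)$. Hence $\BPT(cT)\subsetneq\BPT(c'T)$.
\end{corollary}
\begin{proof}
Let $T'$ and $\eps$ be as in the previous proof, and suppose that a
probabilistic machine witnesses $L_{T'}\in\BPT(cT)$. Give each tape cell its own
infinite sequence of coin tosses, and let the machine use, at each step, the
next unused toss of the scanned cell. This does not change the distribution of
its computations. For each $n$, fix the sequences so that the machine errs on at
most a third of the inputs of length $n$.

The proof of Theorem~\ref{thm:lower} uses only three facts about the machine:
property $(\ast)$, the bound $2|Q|+3$ on the number of outcomes, and the fact
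that the head moves by at most one cell per step. All three hold once the
sequences are fixed. As the machine always halts within $(1-\eps)T'$ steps, we
obtain $1\le2/3+o(1)$, a contradiction.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Theorem~\ref{thm:main} and Proposition~\ref{prop:outside} determine where linear
speed-up holds for deterministic one-tape machines. Among the superlinear bounds
of order $n^\gamma(\log n)^{\gamma'}$ with rational exponents, for example, it
fails exactly for those which are $\Omega(n\log n)$ and $o(n^2)$. In that range,
the time complexity of a language can have a well-defined leading constant,
which no choice of states or tape symbols can lower.

The number of levels in our construction grows extremely slowly, so the
separations appear only at very large input lengths. It would be desirable to
obtain them with faster convergence, or for a more natural language.

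Two related questions are not answered here. The first concerns nondeterministic
one-tape machines below quadratic time. They can guess the messages of our chain
in advance, so the lower bound does not apply to them. The second is the
deterministic counterpart of Geffert's theorem~\cite{Gef93}, namely speed-up
above quadratic time over a fixed tape alphabet. There, a machine has time to
move its whole input, and arguments based on communication across the tape no
longer apply.

\end{document}
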